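\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\e{\mathbf e}
\def\one{\mathbf 1}
\def\ord{\operatorname{ord}_p}
\def\eps{\varepsilon}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\rf#1{\left\lceil#1\right\rceil}

\begin{document}

\title{The Paley graph conjecture modulo high prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a power saving for double sums of $\chi(a+b)$ modulo $q=p^n$, with $n$ large, when $a$ and $b$ run over sets of size $q^\kappa$ for any fixed $\kappa>0$. The only assumption is that the sets do not concentrate in residue classes modulo divisors of $q$. For $n=1$ the same statement is the Paley graph conjecture, which remains open. We also treat Kloosterman fractions and Kloosterman sums. The proofs rest on a form of Vinogradov's mean value theorem modulo $p^n$ for arbitrary sets of this kind, with an asymptotically optimal exponent.
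\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $\chi$ be a primitive Dirichlet character modulo $q$. Given sets $\cA,\cB\subseteq\Z/q\Z$, complex weights with $|\alpha_a|,|\beta_b|\le1$ and a function $F$ on $\Z/q\Z$, we put
$$
S_F(\cA,\cB)=\sum_{a\in\cA}\sum_{b\in\cB}\alpha_a\beta_bF(a+b).
$$
Expanding $\chi$ in additive characters gives the classical estimate
$$
|S_\chi(\cA,\cB)|\le (q|\cA||\cB|)^{1/2},
$$
which is trivial when $|\cA||\cB|\le q$.

For prime $q$, the \emph{Paley graph conjecture} asserts that for every $\kappa>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:Paley}
|S_\chi(\cA,\cB)|\le q^{-\delta}|\cA||\cB|
\end{equation}
whenever $|\cA|,|\cB|\ge q^\kappa$ and $q$ is large, see~\cite{ChGo,Kar}. The known partial results require one set to be larger than $q^{1/2}$ (Karatsuba~\cite{Kar}), or some additive structure (Chang~\cite{Cha}, Volostnov and Shkredov~\cite{VoSh}), or further variables (Hanson~\cite{Han}).

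We study this problem for $q=p^n$. Here a condition on the sizes is not enough: if $q\mid p^{2m}$, then $\chi(1+x+y)=\chi(1+x)\chi(1+y)$ for all multiples $x,y$ of $p^m$. We therefore use the non-concentration hypothesis of Bourgain~\cite{Bou1}. A non-empty set $\cA\subseteq\Z/q\Z$ is called \emph{$(\kappa,\eps)$-diffuse} if
\begin{equation}\label{eq:diffuse}
|\cA\cap(x+p^m\Z)|\le q^{\eps}p^{-\kappa m}|\cA|,\qquad x\in\Z,\quad 0\le m\le n.
\end{equation}
For $n=1$ this only says that $|\cA|\ge q^{\kappa-\eps}$. So the conjecture is the case $n=1$ of the assertion that~\eqref{eq:Paley} holds for diffuse sets.

For large $n$, sums over \emph{intervals} of length $q^\kappa$ are well understood. Postnikov~\cite{Pos} reduced them to Weyl sums, to which Vinogradov's method applies, see also~\cite{BaSh,Gal}. Khan~\cite{Kha} treated sums of Kloosterman sums in a similar way, and Liu, Shparlinski and Zhang~\cite{LSZ} bounded bilinear sums of Kloosterman sums over such intervals. These arguments do not reach general diffuse sets. The mean value theorems of Bourgain, Demeter and Guth~\cite{BDG} and of Wooley~\cite{Woo} allow arbitrary weights, but under~\eqref{eq:diffuse} a direct application gives only a proportion of order $\kappa$ of the optimal exponent. Bourgain~\cite{Bou1} handles all diffuse sets, but for the phase $x_1\cdots x_k/q$, with a number of variables that grows as $\kappa\to0$.

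The closest results over the real numbers are the bilinear estimates of Dyatlov and Jin~\cite{DyJi} and of Bourgain and Dyatlov~\cite{BoDy}, which need sets that are regular at all scales, and the small gain for sumsets of fractal subsets of the parabola due to Orponen~\cite{Orp}. We are not aware of an earlier bound on $S_\chi(\cA,\cB)$ for general diffuse sets with small $\kappa$.

Here we prove~\eqref{eq:Paley} for every $\kappa>0$ and every prime $p$, as soon as $n$ is large in terms of $\kappa$. The method gives nothing for prime moduli. It uses compactness, and so does not give an explicit value of $\delta$.

\subsection{Main results}
Throughout, $p$ is a prime, $q=p^n$ and $0<\kappa,\tau<1$. No constant depends on $p$. We identify $\Z/q\Z$ with $\{0,\ldots,q-1\}$ and write $\e_q(x)=\exp(2\pi ix/q)$, also for $x$ in the ring $\Z_p$ of $p$-adic integers. Let
$$
\gamma_J(x)=(x,x^2,\ldots,x^J)\in(\Z/q\Z)^J .
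$$
We begin with the additive statement from which the others follow.

\begin{theorem}\label{thm:sumset}
There is $J_0(\kappa,\tau)$ with the following property. If $J\ge J_0(\kappa,\tau)$, $n\ge J^4$ and $\cA$ is $(\kappa,J^{-2})$-diffuse, then at least $q^{(1-\tau)J}$ elements of $(\Z/q\Z)^J$ are sums of at most $J^2$ vectors $\pm\gamma_J(a)$ with $a\in\cA$.
\end{theorem}

Let $N_{s,J}(\cA)$ be the number of solutions in $a_1,\ldots,a_{2s}\in\cA$ of the system
$$
a_1^j+\cdots+a_s^j\equiv a_{s+1}^j+\cdots+a_{2s}^j\pmod q,\qquad j=1,\ldots,J.
$$
We always have $N_{s,J}(\cA)\ge|\cA|^{2s}q^{-J}$, so the exponent in the next bound is asymptotically optimal.

\begin{cor}\label{cor:mean}
For every $J\ge J_1(\kappa,\tau)$ there are $s$ and $n_0$, depending only on $J$, such that for $n\ge n_0$ and every $(\kappa,J^{-3})$-diffuse set $\cA$ we have
$$
N_{s,J}(\cA)\le|\cA|^{2s}q^{-(1-\tau)J}.
$$
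\end{cor}

From Corollary~\ref{cor:mean} we obtain our principal result.

\begin{theorem}\label{thm:Paley}
There are $\delta>0$ and $n_0$, depending only on $\kappa$, such that for $n\ge n_0$, every primitive character $\chi$ modulo $q$, all $(\kappa,\delta)$-diffuse sets $\cA,\cB$ and all weights with $|\alpha_a|,|\beta_b|\le1$ we have
$$
\left|\sum_{a\in\cA}\sum_{b\in\cB}\alpha_a\beta_b\chi(a+b)\right|\le q^{-\delta}|\cA||\cB|.
$$
\end{theorem}

Write $\overline y$ for the inverse of $y$ modulo $q$, and let
$$
\cK(x,v;q)=q^{-1/2}\sum_{y\in(\Z/q\Z)^*}\e_q(xy+v\overline y).
$$

\begin{theorem}\label{thm:Kloost}
Uniformly over integers $v$ with $p\nmid v$, Theorem~\ref{thm:Paley} also holds with $\chi(x)$ replaced by $\e_q(v\overline x)$, taken to be $0$ when $p\mid x$, and, for odd $p$, by $\cK(x,v;q)$.
\end{theorem}

As an illustration, we estimate very short sums over integers with restricted digits. The digit set can be an arbitrarily small part of the base.

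\begin{cor}\label{cor:digits}
Let $g\ge2$ be an integer and let $\eta>0$. There are $\delta>0$ and $n_0$, depending only on $g$ and $\eta$, such that for $n\ge n_0$, $g^L\ge q^\eta$, any $\cD\subseteq\{0,\ldots,g-1\}$ with $|\cD|\ge2$, any integer $x$ and any primitive $\chi$ modulo $q$ we have
$$
\left|\sum_{d_0,\ldots,d_{L-1}\in\cD}\chi\left(x+d_0+d_1g+\cdots+d_{L-1}g^{L-1}\right)\right|\le q^{-\delta}|\cD|^L .
$$
\end{cor}

To prove Theorem~\ref{thm:sumset} we measure, at each $p$-adic depth, which proportion of the digits of the power sums of $\cA$ can be prescribed freely. The sum-product phenomenon forces this proportion to tend to $0$ or to $1$ as the degree grows (Lemma~\ref{lem:growth}). A rescaling argument shows that the limit is a non-decreasing function of the depth (Lemma~\ref{lem:transport}). It is positive at some arbitrarily small depths, and hence equals $1$.

\section{Preliminaries}

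\subsection{Characters and Kloosterman sums modulo prime powers}
Define the power series
$$
\Phi_0(z)=\log(1+z),\qquad \Phi_{-1}(z)=(1+z)^{-1},\qquad \Phi_{1/2}(z)=(1+z)^{1/2}.
$$
The following representation is due to Postnikov~\cite{Pos} for characters. For Kloosterman sums it is used in~\cite{Kha,LSZ}.

\begin{lemma}\label{lem:local}
Let $n\ge3$, let $F(x)$ be $\chi(x)$, $\e_q(v\overline x)$ or $\cK(x,v;q)$ as above, and let $\vartheta=0$, $-1$ or $1/2$, respectively. Then $F(c)=0$ if $p\mid c$. If $p\nmid c$, there are $u_1,u_2\in\Z_p^*$ and complex $\xi_1,\xi_2$ of modulus at most $1$ such that
$$
F(c+z)=\sum_{i=1}^2\xi_i\,\e_q\bigl(u_i\Phi_\vartheta(z/c)\bigr),\qquad z\in p^2\Z .
$$
\end{lemma}

\begin{proof}
The logarithm maps $1+p^2\Z_p$ isomorphically onto $p^2\Z_p$. Hence $\chi(1+z)=\e_q(u\log(1+z))$ for some $u$, which is a unit because $\chi$ is primitive. The second case is clear. Finally, $\cK(x,v;q)$ vanishes unless $xv$ is a non-zero square modulo $p$. In that case, by~\cite[Equation~(12.39)]{IwKo}, it is a sum of two terms $\xi\,\e_q(2y)$, where $y^2=xv$, $|\xi|=1$ and $\xi$ depends only on $q$ and on $y$ modulo $p$.
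\end{proof}

\subsection{Two determinants}
By the Smith normal form, a square matrix $M$ over $\Z_p$ has at most $p^{\ord\det M}$ vectors in its kernel modulo any power of $p$.

\begin{lemma}\label{lem:Hankel}
Let $\vartheta\in\{0,-1,1/2\}$, and let $g_{ij}$ be the coefficient of $x^iy^j$ in $\Phi_\vartheta(x+y)$. Then $\det(g_{ij})_{1\le i,j\le L}\ne0$ for every $L\ge1$.
\end{lemma}

\begin{proof}
For $i\ge1$ we have $\Phi_\vartheta^{(i)}(y)/i!=g_{i0}(1+y)^{\vartheta-i}$ with $g_{i0}\neq0$, so $g_{ij}=g_{i0}\binom{\vartheta-i}{j}$. A non-trivial combination of $\binom X1,\ldots,\binom XL$ has degree at most $L$ and vanishes at $0$. It cannot also vanish at the $L$ non-zero points $\vartheta-i$.
\end{proof}

\begin{lemma}\label{lem:Vandermonde}
Let $a_1,\ldots,a_L$ be integers that are distinct modulo $p^m$, and let $d,l\ge1$. Consider the tuples $(\lambda_1,\ldots,\lambda_L)$ of linear maps $\Z[x]\to\Z/p^l\Z$ such that $\lambda_i$ vanishes on the multiples of $(x-a_i)^d$. The homomorphism
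$$
(\lambda_1,\ldots,\lambda_L)\mapsto\bigl(\lambda_1(x^j)+\cdots+\lambda_L(x^j)\bigr)_{0\le j<Ld}
$$
has a kernel of size at most $p^{(Ld)^2m}$.
\end{lemma}

\begin{proof}
In the coordinates $\lambda_i((x-a_i)^j)$, $0\le j<d$, it is given by a confluent Vandermonde matrix with determinant $\pm\prod_{i<k}(a_i-a_k)^{d^2}$.
\end{proof}

\subsection{Tools from additive combinatorics}
We need two published results. The first is Bourgain's multilinear estimate~\cite{Bou1}, which we state for prime powers only.

\begin{lemma}\label{lem:Bourgain}
For every $\kappa$ there are $k\ge1$ and $\eps_0>0$ with the following property. Let $Q=p^l$ be large in terms of $\kappa$, and let $\cS_1,\ldots,\cS_k\subseteq\Z/Q\Z$ satisfy $|\cS_i\cap(x+p^m\Z)|\le p^{-\kappa m}|\cS_i|$ for all $x$ whenever $Q^{\eps_0}\le p^m\le Q$. Then for $p\nmid u$ we have
$$
\left|\sum_{x_1\in\cS_1}\cdots\sum_{x_k\in\cS_k}\e_Q(ux_1\cdots x_k)\right|\le Q^{-\eps_0}|\cS_1|\cdots|\cS_k|.
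$$
\end{lemma}

\begin{cor}\label{cor:Bourgain}
For every $\kappa$ there are $k\ge1$ and $\eps>0$ with the following property. Let $Q=p^l$ be large in terms of $\kappa$, and let $\mu$ be a probability measure on $\Z/Q\Z$ with $\mu(x+p^m\Z)\le Q^\eps p^{-\kappa m}$ for all $x$ and $m\le l$. Then for $p\nmid u$ we have
$$
\left|\sum_{x_1,\ldots,x_k}\mu(x_1)\cdots\mu(x_k)\e_Q(ux_1\cdots x_k)\right|\le Q^{-\eps}.
$$
\end{cor}

\begin{proof}
Write $\mu=\int_0^1\one_{\cS_t}\,dt$ with $\cS_t=\{x:\mu(x)\ge t\}$. The values of $t$ with $t|\cS_t|<Q^{-2\eps}$ carry a mass of at most $Q^{-1}+2Q^{-2\eps}\log Q$. For the other $t$, the uniform measure on $\cS_t$ is at most $Q^{2\eps}\mu$. If $\eps$ is small, Lemma~\ref{lem:Bourgain} applies to these sets with $\kappa/2$ in place of $\kappa$.
\end{proof}

The second is the weighted Balog--Szemer\'edi--Gowers lemma of Bourgain and Gamburd~\cite{BoGa}, see~\cite[Chapter~4]{Tao}.

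\begin{lemma}\label{lem:BSG}
There is an absolute constant $C_0\ge1$ with the following property. Let $K\ge2$, and let $\nu$ be a symmetric probability measure on a finite abelian group with $\|\nu*\nu\|_2\ge K^{-1}\|\nu\|_2$. Then there are an element $x$ and a set $\cH=-\cH$ containing $0$ such that $\cH+\cH$ is covered by $K^{C_0}$ translates of $\cH$, and
$$
|\cH|\le K^{C_0}\|\nu\|_2^{-2},\qquad \nu(x+\cH)\ge K^{-C_0}.
$$
\end{lemma}

\subsection{Dimension in ultraproducts}\label{sec:ultra}
Fix a non-principal ultrafilter on the positive integers and a sequence $q_i=p_i^{n_i}$ with $n_i\to\infty$. An \emph{internal} object is the ultraproduct of a sequence of ordinary ones, and we drop the index $i$. We use {\L}o\'s's theorem and \emph{saturation}: countably many internal conditions have a common solution if any finitely many of them do, see~\cite{Gol}.

Limits of internal numbers, and the symbols $o(n)$ and $q^{o(1)}$, refer to the ultrafilter. Residues, polynomials and exponents of $p$ are internal. All other parameters are ordinary numbers unless we say otherwise. We put $n_t=\fl{tn}$ for real $t\ge0$.

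For a non-empty ultraproduct $\cX$ of finite sets, let
$$
\dim\cX=\lim\frac{\log|\cX|}{\log q}.
$$
This is the coarse pseudofinite dimension, see~\cite{Hru}. By a \emph{$\sigma$-group} we mean a subgroup of an internal abelian group that is a countable union of internal sets. Its dimension is the supremum of the dimensions of its internal subsets. By saturation, each such subset is covered by finitely many members of the union. We only take dimensions inside groups of order $q^{O(1)}$.

\begin{lemma}\label{lem:dim}
If $U$ and $V$ are $\sigma$-groups and $\varphi$ is an internal homomorphism, then
\begin{align*}
\dim U&=\dim\varphi(U)+\dim(U\cap\ker\varphi),\\
\dim U+\dim V&=\dim(U+V)+\dim(U\cap V).
\end{align*}
\end{lemma}

\begin{proof}
For internal $\cX,\cY\subseteq U$ we have
$$
|\cX|\le|\varphi(\cX)|\,|(\cX-\cX)\cap\ker\varphi|,\qquad |\varphi(\cX)|\,|\cY\cap\ker\varphi|\le|\cX+\cY|.
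$$
This gives the first identity. For the second, apply it to the addition map on $U\times V$.
\end{proof}

For $\sigma$-subgroups of $\Z/p^h\Z$, put
$$
D(U,V)=\dim(U+V)-\dim V=\dim U-\dim(U\cap V).
$$
By Lemma~\ref{lem:dim}, $D$ satisfies the triangle inequality, it is symmetric when $\dim U=\dim V$, and
\begin{equation}\label{eq:D}
D(U+U',V)\le D(U,V)+D(U',V),\qquad D(\lambda U,\lambda V)\le D(U,V).
\end{equation}
We call $\lambda$ a \emph{quasi-unit} if $\ord\lambda=o(n)$. Multiplication by a quasi-unit preserves $\dim$ and $D$.

\begin{lemma}\label{lem:sumprod}
There is $C(\kappa)\ge1$ with the following property. Let $0<w\le1$ and $h=n_w$, and let $\mu$ be an internal probability measure on $\Z/p^h\Z$ such that $\mu(x+p^l\Z)\le q^{o(1)}p^{-\kappa l}$ for all $x$ and $l\le h$. Let $X$ be a $\sigma$-subgroup of $\Z/p^h\Z$ with $D(\lambda X,X)\le\Delta$ for all $\lambda$ in the support of $\mu$. Then
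$$
\min_{0\le y\le w}\bigl(w-y+2\dim(X\bmod p^{n_y})\bigr)\le\dim X+C(\kappa)\Delta .
$$
\end{lemma}

\begin{proof}
Corollary~\ref{cor:Bourgain} applies to $\mu$ modulo $p^l$ for all $l_0<l\le h$, where $l_0=o(n)$. Let $s=\rf{2/\eps}$. By Fourier inversion, a sum of $s$ products of $k$ independent samples of $\mu$ takes each value with probability at most $2p^{l_0-h}$. So the set $\cS$ of its values has dimension $w$. By~\eqref{eq:D} and the triangle inequality,
\begin{equation}\label{eq:upper}
\dim(X+\lambda X)\le\dim X+sk\Delta,\qquad\lambda\in\cS .
\end{equation}

We now average over $\lambda$, as in the proof of Marstrand's projection theorem. Let $\cX\subseteq X$ be internal, and let $R(\lambda)$ count the solutions of $x_1-x_2=\lambda(x_3-x_4)$ in $\cX$. Sorting by $\ord(x_3-x_4)$, we get
$$
\sum_{\lambda\in\cS}R(\lambda)\le|\cX|^2\sum_{l=0}^hp^l\,|(\cX-\cX)\cap p^l\Z|^2 .
$$
The last set has dimension at most $\dim X-\dim(X\bmod p^l)$, and $h=q^{o(1)}$. Since $|\cX+\lambda\cX|\ge|\cX|^4/R(\lambda)$, some $\lambda\in\cS$ satisfies
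$$
\dim(\cX+\lambda\cX)\ge\min_{0\le y\le w}\bigl(w-y+2\dim(X\bmod p^{n_y})\bigr)-2(\dim X-\dim\cX).
$$
Compare this with~\eqref{eq:upper} and let $\dim\cX$ tend to $\dim X$.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem~\ref{thm:sumset}}
Suppose that for some $\kappa$ and $\tau$ there is a sequence of counterexamples with $J\to\infty$. We pass to its ultraproduct, with the conventions of Section~\ref{sec:ultra}. Thus $\cA$ and $J$ are now internal, and $J$ exceeds every ordinary integer.

\subsubsection{Groups of power sums}
A formal sum $\nu=\pm[a_1]\pm\cdots\pm[a_s]$ of \emph{length} $s$ acts on polynomials by $\nu(f)=\pm f(a_1)\pm\cdots\pm f(a_s)$. We write
$$
\nu_j(a)=\nu\bigl((x-a)^j\bigr),\qquad j\ge0 .
$$
We say that $\nu\equiv0\pmod{p^m}$ if $p^m\mid\nu(f)$ for all $f\in\Z[x]$. For any $a$, this means that $p^m\mid\nu_j(a)$ for all $j$.

For $a\in\cA$ and $0<r\le1$, let $G_r(a)$ be the $\sigma$-group of formal sums, of ordinary finite length, of points in $\cA\cap(a+p^{n_r}\Z)$. Let $G(a)=\bigcup_{r>0}G_r(a)$.

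For $d\ge0$ and $0\le m\le m'=O(n)$, let $E_{d,r}(a;m,m')$ be the group of classes modulo $p^{m'}$ of those $\nu\in G_r(a)$ for which
\begin{equation}\label{eq:E}
p^m\mid\nu_j(a)\quad(j<d),\qquad p^{m'}\mid\nu_j(a)\quad(j\ge d).
\end{equation}
Define $E_d(a;m,m')$ in the same way from $G(a)$. The coordinates $z_j=p^{-m}\nu_j(a)$, $j<d$, identify these groups with $\sigma$-subgroups of $(\Z/p^{m'-m}\Z)^d$.

For fixed $r$ we have $p^{jn_r}\mid\nu_j(a)$, so only boundedly many of the conditions~\eqref{eq:E} are not automatic. By Lemma~\ref{lem:dim}, changing $m$ or $m'$ by $l$ therefore changes $\dim E_{d,r}$ by $O(\lim l/n)$. Hence, if $I=[\lim m/n,\lim m'/n]$, we can define
\begin{align*}
H_{d,r}(a,I)&=\dim E_{d,r}(a;m,m'),\\
H_d(a,I)&=\dim E_d(a;m,m')=\sup_{r>0}H_{d,r}(a,I),
\end{align*}
and $H_{d,r}$ is continuous in the endpoints of $I$.

\subsubsection{Passing to a homogeneous subset}
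For $I=[t,t']$, let $E^{[s]}_{d,r}(a,I)$ be the internal subset of $E_{d,r}(a;n_t,n_{t'})$ coming from sums of length at most $s$. We claim that there is an internal $\cA^*\subseteq\cA$ such that:
\begin{itemize}
\item[(i)] $|\cA^*|\ge q^{-1/J^2}|\cA|$;
\item[(ii)] for all $d,s$, rational $r$ and intervals $I$ with rational endpoints, $\dim E^{[s]}_{d,r}(a,I)$ is the same for all $a\in\cA^*$;
\item[(iii)] for each rational $r\in[0,1]$, the non-empty intersections of $\cA^*$ with classes modulo $p^{n_r}$ have the same size up to a factor $2$.
\end{itemize}
Indeed, finitely many of the bounded functions $\log_q|E^{[s]}_{d,r}(a,I)|$ can be made constant to within any fixed error by keeping a positive proportion of $\cA$. We then get~(iii) for finitely many $r$ by dyadic pigeonholing, starting from the largest $r$ and discarding whole classes. The total loss is $(\log q)^{O(1)}\le p^{\sqrt n}\le q^{1/J^2}$. The claim follows by saturation.

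By~(ii) and continuity, $H_{d,r}(a,I)$ and $H_d(a,I)$ do not depend on $a\in\cA^*$, for rational $r$ and all $I$. We denote them by $H_{d,r}(I)$ and $H_d(I)$, and fix $a\in\cA^*$. By~(iii), the function
$$
b(r)=\dim\cA^*-\dim\bigl(\cA^*\cap(a+p^{n_r}\Z)\bigr)
$$
is independent of $a$, non-decreasing and $1$-Lipschitz. This holds first for rational $r$, and then on $[0,1]$ by monotonicity. By~(i) we have $\kappa r\le b(r)\le r$.

We call $w\in(0,1/2]$ \emph{good} if $b(w+y)-b(w)\ge\kappa y/2$ for $0\le y\le w$. There are arbitrarily small good numbers. To see this, take a small $r>0$ and let $w$ minimise $b(w)-\kappa w/2$ on $[r,1]$; then $w\le2r/\kappa$. For good $w$ and $h=n_w$, the set
$$
\Theta_w=\{\theta\in\Z: a+p^h\theta\in\cA^*\}
$$
satisfies
\begin{equation}\label{eq:Theta}
|\Theta_w\cap(x+p^l\Z)|\le q^{o(1)}p^{-\kappa l/2}|\Theta_w|,\qquad x\in\Z,\quad l\le h .
\end{equation}
In particular, the sums $[a+p^h\theta]-[a]$ show that
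\begin{equation}\label{eq:seed}
H_2([w,2w])\ge\kappa w/2 .
\end{equation}

\subsubsection{Local densities}
This step is a version of the local entropy averages of Hochman and Shmerkin~\cite{HoSh}. For $m\le m'\le m''$, reduction modulo $p^{m'}$ gives an exact sequence
\begin{equation}\label{eq:exact}
0\to E_d(a;m',m'')\to E_d(a;m,m'')\to E_d(a;m,m').
\end{equation}
So $H_d(I\cup I')\le H_d(I)+H_d(I')$ for adjacent intervals. Also $0\le H_d(I)\le d|I|$. The supremum of $\sum_lH_d(I_l)$ over the finite partitions $\{I_l\}$ of $I$ is therefore additive in $I$, and equals $\int_I\eta_d(t)\,dt$ for some measurable $\eta_d$ with values in $[0,d]$. Moreover,
\begin{equation}\label{eq:mesh}
H_d(I)\le\int_I\eta_d,\qquad \sum_lH_d(I_l)\to\int_I\eta_d\quad\text{as }\max_l|I_l|\to0 .
\end{equation}
For the second assertion, refine $\{I_l\}$ by a fixed, nearly optimal partition; this affects only boundedly many $I_l$.

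We average~\eqref{eq:mesh} over the translates of a grid and use Lebesgue's differentiation theorem. For fixed $0\le x<y$ this gives
\begin{equation}\label{eq:density}
w^{-1}H_d([t+xw,t+yw])\to(y-x)\eta_d(t),\qquad w\to0,
\end{equation}
locally in $L^1(dt)$. Fix a sequence of good numbers $w\to0$ along which~\eqref{eq:density} holds for almost every $t$, for all $d$ and all rational $x,y$.

Let $U_d(m,m')$ be the projection of $E_{d+1}(a;m,m')$ to the coordinate $z_d$. The kernel of this projection is $E_d(a;m,m')$. Hence
$$
c_d(t)=\eta_{d+1}(t)-\eta_d(t)
$$
lies in $[0,1]$ for almost every $t$.

\subsubsection{Growth in the degree}
The next argument is related to the deduction of the projection theorem from the sum-product theorem in~\cite{Bou2}.

\begin{lemma}\label{lem:growth}
There is $\eps_1>0$ such that for all $d\ge0$ and almost all $t>0$ we have
$$
c_{d+1}(t)\ge c_d(t)+\eps_1\min\{c_d(t),1-c_d(t)\}.
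$$
\end{lemma}

\begin{proof}
Fix $t$ at which~\eqref{eq:density} holds. Take $w$ from our sequence, and put $m=n_t$ and $h=n_w$. In this proof $o(w)$ refers to $w\to0$. Consider the subgroups
$$
X=U_d(m,m+2h)\bmod p^h,\qquad Y=\{y:p^hy\in U_{d+1}(m,m+2h)\}
$$
of $\Z/p^h\Z$. For rational $x\in[0,1]$, the last map in~\eqref{eq:exact}, with $m'=m+n_{xw}$ and $m''=m+2h$, has an image of codimension $o(w)$ by~\eqref{eq:density}. This holds for any fixed index in place of $d$, and remains true after projecting to one coordinate. Therefore
\begin{equation}\label{eq:profile}
\dim(X\bmod p^{n_y})=c_d(t)y+o(w),\qquad \dim Y=c_{d+1}(t)w+o(w).
\end{equation}
By monotonicity, the first relation is uniform in $0\le y\le w$. Put $\Delta=\dim Y-\dim X$.

Now move the base point to $a'=a+p^h\theta$ with $\theta\in\Theta_w$. We have $G(a')=G(a)$, and the coordinates at $a'$ are
$$
z_j'\equiv z_j-j\theta p^hz_{j-1}\pmod{p^{2h}}.
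$$
Thus $z'_j=0$ for all $j\ge d+1$ if and only if $z_{d+1}=(d+1)\theta p^hz_d$ and $z_j=0$ for all $j\ge d+2$. Let $Q$ be the projection of $E_{d+2}(a;m,m+2h)$ to the coordinates $(z_d,z_{d+1})$. We have shown that $E_{d+1}(a';m,m+2h)$ is the preimage of
$$
Q_\theta=\{(x,y)\in Q: y=(d+1)\theta p^hx\}.
$$
Since $a'\in\cA^*$, it follows that $\dim Q_\theta=\dim Q_0$. The map $(x,y)\mapsto x\bmod p^h$ has the same kernel on every $Q_\theta$. So its images $X_\theta$ satisfy
$$
\dim X_\theta=\dim X,\qquad X_0=X,\qquad (d+1)\theta X_\theta\subseteq Y .
$$

Let $\theta,\theta'\in\Theta_w$ be such that $\theta$, $\theta'$ and $\theta'-\theta$ are quasi-units. Then $\dim(\theta X_\theta+\theta'X_{\theta'})\le\dim Y$. Hence $\Delta\ge0$, and $Z=\theta X_\theta\cap\theta'X_{\theta'}$ has dimension at least $\dim X-\Delta$. Suppose that $z=\theta x=\theta'x'$ with $x\in X_\theta$ and $x'\in X_{\theta'}$. The corresponding points of $Q_\theta$ and $Q_{\theta'}$ have the same second coordinate, so $x-x'\in X$. Since $(\theta'-\theta)z=\theta\theta'(x-x')$, we get $(\theta'-\theta)Z\subseteq\theta\theta'X$, and so
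\begin{equation}\label{eq:close}
D\bigl((\theta'-\theta)\theta'X_{\theta'},\,\theta\theta'X\bigr)\le\Delta .
\end{equation}
Both groups here have dimension $\dim X$.

By~\eqref{eq:Theta} we can fix a quasi-unit $\theta'\in\Theta_w$, and an internal $\Theta'\subseteq\Theta_w$ of relative size $q^{o(1)}$ on which $\ord\theta=k$ and $\ord(\theta'-\theta)=k'$ are constant and $o(n)$. For $\theta\in\Theta'$ define the $p$-adic unit
$$
\omega(\theta)=p^{k'-k}\theta/(\theta'-\theta).
$$
By~\eqref{eq:close}, all the groups $p^k\theta'\omega(\theta)X$ are within distance $\Delta$ of the fixed group $p^{k'}\theta'X_{\theta'}$. Fixing $\theta_1\in\Theta'$, we deduce that
$$
D(\lambda X,X)\le2\Delta\qquad\text{for }\lambda=\omega(\theta)/\omega(\theta_1),\quad\theta\in\Theta'.
$$
The map $\omega$ changes the $p$-adic order of differences by $o(n)$. So by~\eqref{eq:Theta} the distribution of $\lambda$ satisfies the hypothesis of Lemma~\ref{lem:sumprod} with $\kappa/2$. That lemma and~\eqref{eq:profile} give
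$$
\min\{1,2c_d(t)\}\,w\le c_d(t)w+2C(\kappa/2)\bigl(c_{d+1}(t)-c_d(t)\bigr)w+o(w).
$$
Divide by $w$ and let $w\to0$.
\end{proof}

Let $\cT$ be the set of $t>0$ such that $c_d(t)>0$ for some $d$. By Lemma~\ref{lem:growth}, $c_d(t)\to1$ almost everywhere on $\cT$. Therefore, almost everywhere,
\begin{equation}\label{eq:01}
\eta_d/d\le\one_\cT,\qquad \lim_{d\to\infty}\eta_d/d=\one_\cT .
\end{equation}

\subsubsection{Monotonicity in the depth}
The next lemma plays the part of the $p$-adic iteration in the classical proof of the mean value theorem, see~\cite[Section~8.5]{IwKo}.

\begin{lemma}\label{lem:transport}
For $0\le t_1<t_2$ we have
$$
\int_{t_1}^{t_2}(u-t_1)\one_\cT(u)\,du\ge\int_{t_1}^{t_2}(t_2-u)\one_\cT(u)\,du .
$$
\end{lemma}

\begin{proof}
Fix $\eps>0$. By~\eqref{eq:mesh} and~\eqref{eq:01} we can choose $d\ge1$, a partition of $[t_1,t_2]$ into intervals $I_l=[u_l,u_{l+1}]$, $0\le l<M$, of length at most $\eps$, and a rational $r>0$, such that
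\begin{equation}\label{eq:choice}
\sum_{l<M}\bigl(|I_l\cap\cT|-H_{d,r}(I_l)/d\bigr)\le\eps .
\end{equation}
All terms here are non-negative. Let $m_l=n_{u_l}$. Take a good $w<r/2$, which will tend to $0$ with all the above fixed, and put $h=n_w$. Define
$$
\Gamma_l=\{\nu\in G_w(a): p^{m_l+jh}\mid\nu_j(a)\text{ for all }j\}.
$$
Let $\varphi$ be reduction modulo $p^{m_M}$. On $G_w(a)$ it involves only boundedly many of the $\nu_j(a)$. We estimate $\dim\varphi(\Gamma_0)$ in two ways.

First, filter $\Gamma_0$ by the conditions $\nu\equiv0\pmod{p^{m_l}}$. Every $\nu\in\Gamma_0$ satisfies $p^{m_{l+1}}\mid\nu_j(a)$ for $j\ge d_l$, where $d_l=\fl{(u_{l+1}-t_1)/w}+1$. So the $l$th quotient of the filtration embeds in $E_{d_l}(a;m_l,m_{l+1})$. By~\eqref{eq:mesh} and~\eqref{eq:01},
\begin{equation}\label{eq:above}
\dim\varphi(\Gamma_0)\le\sum_{l<M}d_l\,|I_l\cap\cT| .
\end{equation}

Second, filter $\Gamma_0$ by the subgroups $\Gamma_l$. Let $\widetilde\nu$ be the image of $\nu$ under $x\mapsto(x-a)/p^h$, so that $\nu\in\Gamma_l$ means $\widetilde\nu\equiv0\pmod{p^{m_l}}$. Put
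$$
L_l=\fl{\frac{t_2-u_{l+1}}{dw}},\qquad \psi_l(\nu)=\bigl(\widetilde\nu(x^j)\bmod p^{m_{l+1}}\bigr)_{j<dL_l}.
$$
The map $\psi_l$ vanishes on $\Gamma_{l+1}$. It factors through $\varphi$, because $m_{l+1}+jh\le m_M$ for $j<dL_l$. Hence
\begin{equation}\label{eq:below}
\dim\varphi(\Gamma_0)\ge\sum_{l<M}\dim\psi_l(\Gamma_l).
\end{equation}

By~\eqref{eq:Theta} there are $\theta_1,\ldots,\theta_{L_l}\in\Theta_w$ whose differences are quasi-units. Put $a_i=a+p^h\theta_i$, and fix an integer $B>\max\{d,2t_2/r\}$. Let $\nu\in G_r(a_i)$ satisfy~\eqref{eq:E} at the point $a_i$, with $m=m_l+Bh$ and $m'=m_{l+1}$. We have $\widetilde\nu_j(\theta_i)=p^{-jh}\nu_j(a_i)$. For $j\ge B$ this is divisible by $p^{j(n_r-h)}$, and so by $p^{m_M}$. Thus, for small $w$,
$$
\nu\in\Gamma_l,\qquad p^{m_{l+1}-Bh}\mid\widetilde\nu_j(\theta_i)\quad(j\ge d).
$$
Furthermore, $\widetilde\nu$ determines $\nu$ modulo $p^{m_{l+1}-Bh}$. We have removed $Bh$ digits at each end of each of $d$ coordinates. So the classes of these $\widetilde\nu$ modulo $p^{m_{l+1}-Bh}$ form a group of dimension at least $H_{d,r}(I_l)-2dBw$. Adding these groups over $i$ and applying Lemma~\ref{lem:Vandermonde} to the points $\theta_i$, we obtain
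$$
\dim\psi_l(\Gamma_l)\ge L_l\bigl(H_{d,r}(I_l)-2dBw\bigr).
$$

Insert this in~\eqref{eq:below}, compare with~\eqref{eq:above}, multiply by $w$ and let $w\to0$. This gives
$$
\sum_{l<M}(u_{l+1}-t_1)|I_l\cap\cT|\ge\sum_{l<M}(t_2-u_{l+1})H_{d,r}(I_l)/d .
$$
It remains to use~\eqref{eq:choice} and let $\eps\to0$.
\end{proof}

By Lemma~\ref{lem:transport}, for every $y>0$ the convolution of $\one_\cT$ with $\max\{y^2-u^2,0\}$ has a non-negative derivative on $(y,\infty)$. Hence $\one_\cT$ agrees almost everywhere with a non-decreasing function. By~\eqref{eq:seed}, $\cT$ meets every neighbourhood of $0$ in a set of positive measure. So almost every $t>0$ belongs to $\cT$.

\subsubsection{Concluding the proof}
Now let $I_l=[l/M,(l+1)/M]$ and $m_l=n_{l/M}$. By~\eqref{eq:mesh}, \eqref{eq:01} and~(ii), there are $d,M,r,s$ such that
\begin{equation}\label{eq:full}
\prod_{l<M}\bigl|E^{[s]}_{d,r}(a,I_l)\bigr|\ge q^{(1-\tau/2)d}\qquad\text{for all }a\in\cA^* .
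\end{equation}
Consider the internal integers $L=\fl{J/d}$ and $m=\rf{3n/(\kappa J^2)}$. By~(i), $\cA^*$ is $(\kappa,2J^{-2})$-diffuse, so it meets at least $q^{1/J^2}\ge L$ classes modulo $p^m$. Choose an internal sequence $a_1,\ldots,a_L\in\cA^*$ of points that are distinct modulo $p^m$. Note that $p^{(Ld)^2m}=q^{O(1)}$.

For each $l<M$, add one element of $E^{[s]}_{d,r}(a_i,I_l)$ for each $i$. By Lemma~\ref{lem:Vandermonde}, this produces a set $\cN_l$ of sums $\nu\equiv0\pmod{p^{m_l}}$ of length at most $sL$, for which the vectors $(\nu(x^j))_{j<Ld}$ are distinct modulo $p^{m_{l+1}}$ and
$$
|\cN_l|\ge q^{-O(1)}\prod_{i=1}^L\bigl|E^{[s]}_{d,r}(a_i,I_l)\bigr| .
$$
The sums $\nu^{(0)}+\cdots+\nu^{(M-1)}$ with $\nu^{(l)}\in\cN_l$ have length at most $sLM\le J^2$. They give distinct vectors modulo $q$, as one sees from the first $l$ at which two of them differ. By~\eqref{eq:full} there are at least $q^{(1-\tau/2)Ld-O(1)}$ of them. Omitting the coordinate $j=0$ loses a factor of at most $q$. As $Ld>J-d$, more than $q^{(1-\tau)J}$ vectors remain. This contradicts the choice of $\cA$. \qed

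\subsection{Proof of Corollary~\ref{cor:mean}}
Let $J\ge\max\{J_0(\kappa,\tau/2),2/\tau\}$, and let $n$ be large in terms of $J$. Let $\mu$ be the uniform measure on $\gamma_J(\cA)$, so that $N_{s,J}(\cA)=|\cA|^{2s}\|\mu^{*s}\|_2^2$. Let $\nu_0$ be the convolution of $\mu$ with its reflection, and put $\nu_{i+1}=\nu_i*\nu_i$. Define $K$ by $K^{C_0}=q^{1/J^3}$, and let $k=\rf{C_0J^4}$.

The norms $\|\nu_i\|_2$ are non-increasing and lie in $[q^{-J/2},1]$. So $\|\nu_{i+1}\|_2\ge K^{-1}\|\nu_i\|_2$ for some $i<k$. Let $\cH$ be the set given by Lemma~\ref{lem:BSG}. Since $\nu_i$ is an average of translates of $\mu$, there is $x$ such that
$$
\cA'=\{a\in\cA:\gamma_J(a)\in x+\cH\}
$$
has at least $q^{-1/J^3}|\cA|$ elements. In particular, $\cA'$ is $(\kappa,J^{-2})$-diffuse.

A sum of at most $J^2$ elements of $\pm(x+\cH)$ lies in one of $2J^2+1$ translates of the $J^2$-fold sumset of $\cH$. Theorem~\ref{thm:sumset} now gives
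$$
q^{(1-\tau/2)J}\le(2J^2+1)K^{C_0J^2}\|\nu_i\|_2^{-2}\le q\|\nu_i\|_2^{-2}.
$$
For $s=2^{k}$, Parseval's identity yields $\|\mu^{*s}\|_2^2\le\|\nu_i\|_2^2\le q^{-(1-\tau)J}$. \qed

\subsection{Proof of Theorems~\ref{thm:Paley} and~\ref{thm:Kloost}}
Let $F$ be one of the functions in Lemma~\ref{lem:local}. Put $\tau=\kappa/800$, fix $J\ge\max\{J_1(\kappa/4,\tau),1/\tau\}$, and take $s$ from Corollary~\ref{cor:mean}. We choose
$$
\delta=\min\left\{\frac1{3J},\frac1{2s^2}\right\},\qquad r_0=\rf{2n/J},
$$
and assume that $n$ is large in terms of $\kappa$.

We first cut $\cA$ into pieces which remain diffuse after rescaling. Suppose that the part $\cA'$ not yet used has at least $q^{-2\delta}|\cA|$ elements. Among the classes $\cC=a_0+p^r\Z$ with $r_0\le r\le n$ and $0\le a_0<p^r$, choose one that maximises $p^{\kappa r/2}|\cA'\cap\cC|$. We remove $\cA'\cap\cC$ as the next piece. The maximum is at least $p^{-r_0}q^{-2\delta}|\cA|$ and, by~\eqref{eq:diffuse}, at most $q^\delta p^{-\kappa r/2}|\cA|$. Hence
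\begin{equation}\label{eq:r}
r\le8n/(\kappa J)\le n/2 .
\end{equation}
Write the piece as $a_0+p^r\cX$. By maximality, for $m\le n-r$ each class modulo $p^m$ contains at most $p^{-\kappa m/2}|\cX|$ points of $\cX$. So $\cX$ is $(\kappa/4,0)$-diffuse modulo $q$. We stop when fewer than $q^{-2\delta}|\cA|$ elements remain, and treat $\cB$ in the same way.

Consider two pieces $a_0+p^r\cX$ and $b_0+p^{r'}\cY$, and let $c=a_0+b_0$. We may assume that $p\nmid c$. Apply Lemma~\ref{lem:local}, and absorb the terms that depend on one variable into the weights. The average over the two pieces is then a sum of at most two expressions
$$
W=\frac1{|\cX||\cY|}\sum_{x\in\cX}\sum_{y\in\cY}\alpha'_x\beta'_y\,\e_q\bigl(\gamma_J(x)\cdot M\gamma_J(y)\bigr),
$$
where $|\alpha'_x|,|\beta'_y|\le1$ and
$$
M_{ij}=uc^{-i-j}g_{ij}p^{ri+r'j},\qquad u\in\Z_p^* .
$$
Here we use that $\ord M_{ij}\ge(i+j)(r_0-1)\ge(i+j)n/J$, so the terms with $i>J$ or $j>J$ vanish modulo $q$.

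Let $L=\fl{\kappa J/32}\ge\kappa J/64$. By Lemma~\ref{lem:Hankel} and~\eqref{eq:r}, the leading $L\times L$ minor of $M$ has $p$-adic order at most
$$
(r+r')L^2+O_\kappa(1)\le nL/2+O_\kappa(1)\le2nL/3 .
$$
So the image of $M$ in $(\Z/q\Z)^J$ has at least $q^{L/3}$ elements, and $|\ker M|\le q^{J-L/3}$.

Let $\mu$ and $\mu'$ be the uniform measures on $\gamma_J(\cX)$ and $\gamma_J(\cY)$. As in Vinogradov's method, we apply H\"older's inequality with exponent $s$ in each variable. This gives
$$
|W|^{s^2}\le\left|\sum_{\mathbf x,\mathbf y\in(\Z/q\Z)^J}\lambda(\mathbf x)\lambda'(\mathbf y)\e_q(\mathbf x\cdot M\mathbf y)\right|
$$
for some functions with $|\lambda|\le\mu^{*s}$ and $|\lambda'|\le(\mu')^{*s}$. By the Cauchy inequality, Parseval's identity and Corollary~\ref{cor:mean},
$$
|W|^{s^2}\le\left(q^J|\ker M|\right)^{1/2}\|\lambda\|_2\|\lambda'\|_2\le q^{\tau J-L/6}\le q^{-1}.
$$
We sum over all pairs of pieces, and use $|F|\le2$ for the remaining elements. Thus
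$$
|S_F(\cA,\cB)|\le\left(2q^{-1/s^2}+4q^{-2\delta}\right)|\cA||\cB|\le q^{-\delta}|\cA||\cB|
$$
for large $n$. \qed

\subsection{Proof of Corollary~\ref{cor:digits}}
We may assume that $\eta\le1/2$. After fixing the leading digits and absorbing them into $x$, we may also assume that $q^\eta\le g^L\le q$. Let $\cA$ be the set of numbers $x+d_0+d_2g^2+\cdots$, and let $\cB$ be the set of numbers $d_1g+d_3g^3+\cdots$.

Given $m\le n$, put
$$
l=\min\{L,\fl{\log_gp^m}\}\ge\eta\log_gp^m-1 .
$$
Once the digits in positions at least $l$ are fixed, different choices of the other digits give different classes modulo $p^m$. So each class contains a proportion at most $2^{-(l-1)/2}\le2p^{-\kappa m}$ of $\cA$ or of $\cB$, where $\kappa=\eta\log2/(2\log g)$. For large $n$ both sets are $(\kappa,\delta)$-diffuse, and Theorem~\ref{thm:Paley} applies. \qed

\end{document}
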